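\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}

\title{On the number of exceptional units in number fields of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the equation $x+y=1$ can have $\gg (n\log\log n)^4$ solutions in units of a totally real field of degree at most $n$, and that this is the exact maximal order for solutions made of boundedly many cyclotomic factors. We do not decide whether the total number of solutions is polynomially bounded in the degree.
\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the number of solutions of $x+y=1$ in units of a number field, viewed as a function of the degree. We raise the exponent in the known lower bound from $2$ to $4$, and we prove that cyclotomic identities of bounded length cannot give more. This falls short of answering the main open question, which is whether the true growth is polynomial or exponential. In particular, we do not improve the general upper bound.

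The constants implied by $O$, $\ll$ and $\asymp$ depend only on the parameters shown as subscripts. The letter $p$ stands for a prime. We write $\mu_N$ for the group of $N$-th roots of unity in $\bbC$, we put $K_N=\bbQ(\mu_N)$, and we let $K_N^+$ be the maximal real subfield of $K_N$. Algebraic tori and their subtori are connected and defined over $\bbC$. A \emph{torsion coset} is a translate of a subtorus by a point of finite order.

A unit $u$ of a number field $K$ is called \emph{exceptional} if $1-u$ is also a unit. Let $E(K)$ be the number of exceptional units of $K$, and let
$$E(n)=\max_{[K:\bbQ]\leq n}E(K).$$

Recall that Evertse \cite{Eve} proved $E(n)\leq 3\cdot 7^{3n}$. The bound of Beukers and Schlickewei \cite{BS} is exponential as well. In the other direction, the best estimate that we know in print is due to Grant \cite{Gra} (see also \cite{EG}), who gave fields of arbitrarily large degree $n$ with $\gg n^2$ exceptional units. A cubic bound can be extracted without difficulty from the cyclotomic sequences of Lenstra \cite{Len}, by taking cross-ratios of roots of unity. For $S$-units of $\bbQ$, Erd\H{o}s, Stewart and Tijdeman \cite{EST} obtained a number of solutions superpolynomial in $|S|$. Their argument counts smooth integers and does not apply to units.

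We start with the lower bounds.

\begin{theorem}
\label{prime}
For an odd prime $p$ we have
$$E(K_p^+)\geq \frac{p^4}{192}-O(p^3).$$
\end{theorem}

For composite conductors, let $s(N)=\sum_{p^e\| N}p^e$ be the sum of the prime powers exactly dividing $N$.

\begin{theorem}
\label{composite}
For all sufficiently large $N$ such that $s(N)\leq N/24$ we have
$$E(K_N^+)\gg N^4.$$
\end{theorem}

The units in both theorems are cross-ratios of four numbers of the form $z+z^{-1}$, where $z$ is a root of unity. Exceptional units of real cyclotomic fields have long been used in the search for Euclidean fields (cf.\ \cite{LN}). The identity behind ours is the trigonometric case of the three-term relation of Weierstrass, which Kubert and Lang \cite{KL} used for modular units. What has to be shown is that the four parameters give essentially distinct values. This is false for cross-ratios of the roots of unity themselves, where one parameter is lost to rotations.

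Since $N$ can be much larger than the degree of $K_N^+$, theorem \ref{composite} gives a little more than a fourth power.

\begin{corollary}
\label{degree}
For every sufficiently large $n$ there is a totally real abelian field of degree at most $n$ with $\gg (n\log\log n)^4$ exceptional units. In particular,
$$E(n)\gg (n\log\log n)^4.$$
\end{corollary}

One might hope for a larger exponent from longer identities with more parameters. Our next result rules this out. We say that $u\in K_N$ has \emph{length at most $k$} if
\begin{equation}
\label{length}
u=\xi\prod_{i=1}^{l}(1-\eta_i)^{e_i},\qquad l\leq k,\quad e_i=\pm1,
\end{equation}
where $\xi$ and the $\eta_i\neq 1$ are roots of unity in $K_N$. Every cyclotomic unit has this form for some $k$. Let $E_k(N)$ be the number of exceptional units $u$ of $K_N$ such that both $u$ and $1-u$ have length at most $k$. The units constructed for theorems \ref{prime} and \ref{composite} are counted by $E_8(N)$.

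\begin{theorem}
\label{upper}
For all positive integers $k$ and $N$ we have $E_k(N)\ll_k N^4$.
\end{theorem}

The exponent $4$ comes from a coloured version of the Sylvester--Gallai theorem. Incidence theorems of this kind were applied to identities between products of linear forms by Kayal and Saraf \cite{KS}. See also \cite{PY} for pencils of hypersurfaces with completely reducible fibres. We carry this idea over to algebraic tori.

\begin{corollary}
\label{order}
For fixed $k\geq 8$ and $n\to\infty$ we have
$$\max_{\varphi(N)\leq n}E_k(N)\asymp_k (n\log\log n)^4.$$
\end{corollary}

Theorem \ref{prime} is proved in section \ref{secprime} and theorem \ref{composite} in section \ref{seccomposite}. Section \ref{secupper} contains the proofs of theorem \ref{upper} and of the two corollaries.

\section{Proof of theorem \ref{prime}}
\label{secprime}

We will need Kummer's theorem on cyclotomic units (see \cite[Lemma 8.1 and Theorem 8.2]{Was}). Since $1-\zeta$ is not a unit, it can be stated as follows.

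\begin{theorem}[Kummer]
\label{Kummer}
Let $p$ be an odd prime and let $\zeta=e^{2\pi i/p}$. The positive real numbers $|1-\zeta^b|$, $b\in\bbF_p^*/\{\pm1\}$, are multiplicatively independent.
\end{theorem}

\subsection*{The identity}
For $z=(z_1,z_2,z_3,z_4)\in\bbG_m^4$ put $x_i=z_i+z_i^{-1}$. Then
\begin{equation}
\label{difference}
x_i-x_j=z_i^{-1}(1-z_iz_j)(1-z_iz_j^{-1}).
\end{equation}
Let $U\subset\bbG_m^4$ be the open set where the $x_i$ are pairwise distinct. On $U$ we consider the function
\begin{equation}
\label{lambda}
\lambda(z)=\frac{(x_1-x_2)(x_3-x_4)}{(x_1-x_3)(x_2-x_4)}.
\end{equation}
Expanding the products, we find
\begin{equation}
\label{complement}
1-\lambda(z)=\frac{(x_1-x_4)(x_2-x_3)}{(x_1-x_3)(x_2-x_4)}.
\end{equation}
Thus, for $z\in U\cap\mu_N^4$, the numbers $\lambda(z)$ and $1-\lambda(z)$ lie in $K_N^+$ and have length at most $8$.

\subsection*{The units}
Call a quadruple $a\in\bbF_p^4$ \emph{generic} if the twelve residues $a_i\pm a_j$, $i<j$, are non-zero and pairwise distinct up to sign. The remaining quadruples lie on a bounded number of hyperplanes, so there are $p^4-O(p^3)$ generic ones.

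For a generic $a$ put $\lambda_a=\lambda(\zeta^{a_1},\dots,\zeta^{a_4})$. All the numbers $1-\zeta^b$, $b\neq0$, generate the same ideal. By (\ref{difference}), the numerators and the denominators in (\ref{lambda}) and (\ref{complement}) all generate the fourth power of this ideal. Hence $\lambda_a$ is an exceptional unit of $K_p^+$.

\subsection*{Counting the values}
The eight residues which occur in (\ref{lambda}) are distinct up to sign. By theorem \ref{Kummer}, the number $|\lambda_a|$ therefore determines the four element set
$$B(a)=\{a_1+a_2,\ a_1-a_2,\ a_3+a_4,\ a_3-a_4\}\subset\bbF_p^*/\{\pm1\}.$$
As $p$ is odd, these four linear forms are coordinates on $\bbF_p^4$. So at most $4!\cdot2^4=384$ generic quadruples have a given set $B(a)$.

Exchanging $a_1$ and $a_2$ is an involution of the generic quadruples. It preserves $B(a)$ and replaces $\lambda_a$ by $\lambda_a/(\lambda_a-1)$. The two values differ, since the unit $\lambda_a$ is neither $0$ nor $2$. Consequently each value is taken at most $192$ times, and the theorem follows. \qed

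\section{Proof of theorem \ref{composite}}
\label{seccomposite}

For composite $N$ the numbers $|1-\eta|$, $\eta\in\mu_N\setminus\{1\}$, satisfy many multiplicative relations. We replace theorem \ref{Kummer} by the following result from \cite{Lau}.

\begin{theorem}[Laurent]
\label{Laurent}
Let $Y$ be a Zariski closed subset of a torus. There are finitely many torsion cosets contained in $Y$ whose union contains all the torsion points of $Y$.
\end{theorem}

Note that the points of order dividing $N$ on a torsion coset $cH$, if there are any, form a coset of the $N$-torsion subgroup $H[N]$. Hence there are at most $N^{\dim H}$ of them.

\subsection{The units.}
If the order of a root of unity $\eta$ has two distinct prime factors, then $1-\eta$ is a unit (\cite[Proposition 2.8]{Was}). At most $s(N)$ elements of $\mu_N$ fail to have such an order.

Call $z\in\mu_N^4$ \emph{admissible} if each of the twelve numbers $z_iz_j^{\pm1}$, $i<j$, has order divisible by two distinct primes. Each of these twelve expressions takes every value in $\mu_N$ exactly $N^3$ times. So the number of admissible points is at least
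\begin{equation}
\label{admissible}
N^4-12\,s(N)N^3\geq \frac{N^4}{2}.
\end{equation}
For an admissible $z$ all the differences (\ref{difference}) are units. Thus $z\in U$ and $\lambda(z)$ is an exceptional unit of $K_N^+$.

\subsection{The stabilizer of $\lambda$.}
\label{stabilizer}
We claim that $\lambda$ is not invariant under any non-trivial subtorus $H'$ of $\bbG_m^4$. The divisor of zeros of $\lambda$ consists of the kernels of the four characters
$$z_1z_2,\quad z_1z_2^{-1},\quad z_3z_4,\quad z_3z_4^{-1}.$$
If $\lambda$ is invariant under $H'$, then $H'$ permutes these four subtori by translation. Being connected, it preserves each of them, and so it is contained in each of them. The four characters are independent, so $H'$ is finite, hence trivial.

\subsection{Counting the values.}
Let $Y$ be the closure in $\bbG_m^4\times\bbG_m^4$ of the set
$$\{(z,w)\in U\times U \mid \lambda(z)=\lambda(w)\},$$
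which is closed in $U\times U$. Let $C_1,\dots,C_t$ be those cosets given by theorem \ref{Laurent} which meet $U\times U$. They do not depend on $N$.

The image of $C_j$ under either projection to $\bbG_m^4$ is a torsion coset. Let $Z$ be the union of all those images which have dimension at most $3$. Then
\begin{equation}
\label{small}
|Z\cap\mu_N^4|\ll N^3.
\end{equation}

Suppose now that both projections of $C_j=cH$ are surjective. Let $\{1\}\times H'$ be the identity component of $H\cap(\{1\}\times\bbG_m^4)$. The set $C_j\cap(U\times U)$ is open and dense in $C_j$. So for all $w$ in a dense open subset of $U$ there is $z\in U$ with $(z,w)\in C_j$. For $h\in H'$ we then have $(z,wh)\in C_j$, and therefore
$$\lambda(wh)=\lambda(z)=\lambda(w)\quad\text{whenever } wh\in U.$$
Thus $\lambda$ is invariant under $H'$, and $H'$ is trivial by \ref{stabilizer}. It follows that the fibres of the first projection of $C_j$ are finite, of some cardinality $d_j$. Let $d$ be the sum of the $d_j$ over all such $j$. This is an absolute constant.

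Let $z$ and $w$ be admissible points outside $Z$ with $\lambda(z)=\lambda(w)$. Then $(z,w)$ lies in some $C_j$, and both projections of this $C_j$ are surjective by the definition of $Z$. Hence, for a given $z$, there are at most $d$ such points $w$. By (\ref{admissible}) and (\ref{small}), the function $\lambda$ takes at least
$$\frac{1}{d}\left(\frac{N^4}{2}-O(N^3)\right)$$
distinct values at admissible points. This proves the theorem, and gives the same lower bound for $E_8(N)$. \qed

\begin{remark}
Some condition on $N$ is necessary. If $N$ is a power of $2$, then $K_N$ has a prime with residue field $\bbF_2$, and so it has no exceptional units at all.
\end{remark}

\section{Proof of theorem \ref{upper} and of the corollaries}
\label{secupper}

The combinatorial input is the following theorem from \cite{EK}.

\begin{theorem}[Edelstein--Kelly]
\label{EdKe}
Let $S_1,S_2,S_3$ be pairwise disjoint non-empty finite subsets of a real projective space. Suppose that every line which meets two of them also meets the third. Then their union spans a projective subspace of dimension at most $3$.
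\end{theorem}

By a \emph{wall} in a torus $T$ we mean a translate of a subtorus of codimension one. A wall has an equation $\chi=c$, where $c\in\bbC^*$ and $\chi$ is a primitive character of $T$, unique up to inversion. We first describe the solutions of the unit equation in functions whose zeros and poles are walls.

\begin{theorem}
\label{toric}
Let $f$ be a non-constant rational function on a torus $T$ such that the divisors of $f$ and $1-f$ are supported on walls. Then $f$ is invariant under a subtorus of codimension at most $4$.
\end{theorem}

\begin{proof}
The ring $\bbC[T]$ is factorial. So we can write $f=-A_1/A_3$ and $1-f=-A_2/A_3$, where $A_1,A_2,A_3$ are non-zero, pairwise coprime, and satisfy
\begin{equation}
\label{threeterm}
A_1+A_2+A_3=0.
\end{equation}
The zero set of each $A_i$ is a finite union of walls, to which we give the colour $i$. No wall has two colours. Let $r$ be the rank of the group generated by the characters of the coloured walls. We will show that $r\leq 4$. Assume, on the contrary, that $r\geq5$.

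At least two colours occur. Indeed, otherwise two of the $A_i$ are monomials. The third then has at most two terms, so its walls are all parallel and $r\leq 1$.

Choose five coloured walls with independent characters. We may assume that they are not all of the same colour: if they are, then by the exchange lemma any wall of another colour can replace one of them without destroying independence. Five independent characters define a surjection $T\to\bbG_m^5$, so our five walls have a common point $t$.

Let $X$ be the character group of $T$. Let $S_i$ be the set of points of the projective space of $X\otimes\bbR$ defined by the walls of colour $i$ which pass through $t$. Two walls through $t$ with proportional characters coincide. Hence the sets $S_i$ are pairwise disjoint. At least two of them are non-empty, and their union spans a subspace of dimension at least $4$.

Take two walls through $t$ of different colours, with characters $\chi$ and $\chi'$. Let $H$ be the identity component of $\ker\chi\cap\ker\chi'$. Two of the $A_i$ vanish on $tH$, and by (\ref{threeterm}) so does the third. As $tH$ is irreducible, it is contained in a wall of the third colour. This wall passes through $t$. Its character is trivial on $H$, so it lies in the plane of $X\otimes\bbR$ spanned by $\chi$ and $\chi'$.

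Thus all three sets $S_i$ are non-empty, and a line meeting two of them meets the third. This contradicts theorem \ref{EdKe}, so $r\leq4$.

Let $T'$ be the identity component of the common kernel of the characters of the coloured walls. It has codimension $r$ and preserves each of these walls. Let $y\in T$ lie on none of them. Then $h\mapsto f(yh)$ is a regular function on $T'$ which omits the values $0$ and $1$. Since it omits $0$, it is a constant multiple of a character. Since it also omits $1$, this character is trivial. Hence $f$ is invariant under $T'$.
\end{proof}

\begin{remark}
By \ref{stabilizer}, the function $\lambda$ shows that the codimension $4$ in theorem \ref{toric} is best possible. Its twelve walls correspond to the pairs of opposite roots of the system $D_4$, divided into three orthogonal frames.
\end{remark}

\begin{proof}[Proof of theorem \ref{upper}]
There are $O_k(1)$ choices for the numbers of factors and for the signs in the expressions (\ref{length}) of $u$ and $1-u$. We fix one such choice. Regard $\xi,\eta_1,\dots,\eta_l,\xi',\eta'_1,\dots,\eta'_{l'}$ as the coordinates on a torus. Let $V$ be the open subset on which no $\eta_i$ or $\eta'_i$ equals $1$, and put
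$$F=\xi\prod_{i=1}^{l}(1-\eta_i)^{e_i},\qquad F'=\xi'\prod_{i=1}^{l'}(1-\eta'_i)^{e'_i}.$$
All the roots of unity of $K_N$ lie in $\mu_{2N}$. So it is enough to bound the number of values of $F$ at the points of order dividing $2N$ of the set $\{y\in V \mid F(y)+F'(y)=1\}$.

We apply theorem \ref{Laurent} to the closure of this set. The points in question lie on $O_k(1)$ torsion cosets which do not depend on $N$, which meet $V$, and on which $F+F'=1$ identically. Let $cH$ be one of them, and let $f(h)=F(ch)$ for $h\in H$. If $f$ is constant, the coset contributes one value.

Assume that $f$ is not constant. Each factor $1-\eta_i$ or $1-\eta_i'$ becomes a function $1-\gamma\chi$ on $H$, where $\gamma$ is a constant and $\chi$ is a character. This function is not identically zero, because $cH$ meets $V$. Its zero set is therefore a finite, possibly empty, union of walls. By theorem \ref{toric}, $f$ is invariant under a subtorus $H'\subset H$ with $\dim H/H'\leq4$.

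The points of $cH$ of order dividing $2N$ lie in a single coset of $H[2N]$. The image of $H[2N]$ in the torus $H/H'$ is killed by $2N$, so it has at most $(2N)^4$ elements. Thus each coset contributes at most $(2N)^4$ values, as required.
\end{proof}

\begin{proof}[Proof of corollary \ref{degree}]
Put
$$y=\frac{\log n}{4},\qquad P=\prod_{p\leq y}p,\qquad \theta=\prod_{p\leq y}\left(1-\frac1p\right).$$
By the prime number theorem and Mertens' theorem, $P=n^{1/4+o(1)}$ and $\theta\asymp1/\log\log n$. Let $N$ be the largest multiple of $P$ such that $\theta N\leq n$. Then
$$N\asymp n\log\log n\qquad\text{and}\qquad\varphi(N)\leq\theta N\leq n.$$

If $p^e\|N$, then $N/p^e$ is divisible by every prime up to $y$ other than $p$, so $p^e\leq yN/P$. As $N$ has at most $\log_2N$ prime factors, for large $n$ we get
$$s(N)\leq\frac{yN\log_2N}{P}\leq\frac{N}{24}.$$
Theorem \ref{composite} now shows that $K_N^+$ is a field of the required kind.
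\end{proof}

\begin{proof}[Proof of corollary \ref{order}]
For the integer $N$ just constructed, section \ref{seccomposite} gives $E_k(N)\geq E_8(N)\gg N^4$, which is the lower bound. Conversely, the estimate $\varphi(N)\gg N/\log\log N$ shows that $\varphi(N)\leq n$ implies $N\ll n\log\log n$. The upper bound then follows from theorem \ref{upper}.
\end{proof}

\begin{remark}
Theorem \ref{upper} gives no control over units whose length grows with $N$, nor over non-cyclotomic units. For the total count we are left with
$$(n\log\log n)^4\ll E(n)\leq 3\cdot7^{3n}.$$
\end{remark}

\end{document}
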